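# Algebraic solutions of twisted wild isomonodromy systems: finiteness for every structure group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study algebraic solutions of the isomonodromy equations for irregular-singular connections on principal $G$-bundles over complex projective curves. The genus, the pole orders and the formal types are arbitrary; in particular, the latter may be ramified and nongeneric.

For each simple group $G$, we prove that only finitely many of these systems have an algebraic solution with Galois group $G$. The number of irregular times plus the number of regular poles is at most $\dim G$, and the genus is smaller than the Coxeter number. Under a spanning condition, the first bound improves to $2\operatorname{rk}G+1$. For $G=\mathrm{PGL}_2$ these bounds on the times are sharp, and they recover a theorem of Diarra–Loray.

We also bound the pole orders in the semisimple part of an arbitrary algebraic solution, for every connected reductive group. The proofs use the wild harmonic metric on the total space of the deformation.

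## 1. Introduction: main aim, general outline, main results, and layout

### 1.1. Main aim

**1.1.1.** A wild curve determines a system of nonlinear differential equations, which governs the isomonodromic deformations of its connections [JMU, Bo, BY]. The Painlevé equations are the smallest examples. The independent variables, or *times*, are the moduli of the pointed curve and the admissible deformations of the irregular classes.

Douçot–Rembado–Yamakawa [DRY] described these deformations for every connected reductive group $G$ and every twisted irregular class. They indexed the resulting systems by a countable set of *topological skeleta*. Among their motivations is the classical problem of finding the algebraic solutions. Here we ask which skeleta have any.

**1.1.2.** Some algebraic solutions exist for elementary reasons. For example, a diagonal connection $d+df$, with $f$ a rational function, is isomonodromic however $f$ varies. The real question concerns connections with large differential Galois group. We show that, for each simple $G$, these occur for only finitely many skeleta with an irregular pole.

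### 1.2. General outline

**1.2.1.** For regular singularities, algebraic solutions correspond to finite mapping class group orbits. These are classified in rank two [LT, LLL, BM], and Landesman–Litt [LL] treat ranks which are small compared with the genus. See [BLM] for recent work in rank three.

The closest earlier result is due to Diarra–Loray [DL]; see also [Ko]. They classified the algebraic solutions of irregular Garnier systems, that is, the case of $\mathrm{SL}_2$ on $\mathbb P^1$. In particular, they showed that solutions with Galois group $\mathrm{SL}_2$ have at most three independent variables. Their proof uses the theorem of Loray–Pereira–Touzet [LPT] that such connections are pulled back from curves, which is special to rank two.

**1.2.2. Remark.** In the wild case, finite orbits do not detect algebraic solutions. Take $\mathrm{PGL}_2$ on $\mathbb P^1$, with a single pole of non-integer slope. The wild mapping class group permutes the Stokes multipliers cyclically, so all its orbits are finite. Yet there is no algebraic solution when the slope exceeds $2$ (Rmk. 7.3.1). ♢

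**1.2.3.** An algebraic solution is a flat connection on a family of curves. By Mochizuki's theory [Mo1] it has a Higgs field, whose eigenvalues form a closed Cartan-valued $1$-form $\lambda$. The proof has three steps.

1. Evaluating $\lambda$ on the lowest-order times gives algebraic functions with very small poles. Hence the eigenvalues collide at boundedly many points of the curve.
2. If there are too many times, one can move along a curve of times while keeping these points fixed. The eigenspaces of the Higgs field then give a bounded holomorphic section along this curve.
3. A Bochner identity makes that section horizontal. By irreducibility the whole deformation is then trivial, which is absurd.

The use of harmonic metrics on a total space follows [CS, LL]. Passing from one horizontal section to triviality is a version of the normal-subgroup argument in Zuo's factorization theorem [Zu], and the Bochner identity is Simpson's [Si]. The closedness of $\lambda$ is a form of the Whitham equations [Kr].

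### 1.3. Main results

Let $C$ be a curve of genus $g$, with a **nonempty** set $\mathbf a$ of irregular poles and $n$ regular poles. The admissible deformations of the irregular type at $a\in\mathbf a$ form a dense open subset of a vector space $M_a$ (§ 2.1). The number of times, for fixed $(C,\mathbf a)$, is
$$N=n+\sum_{a\in\mathbf a}\dim M_a .$$

**1.3.1. Theorem.** *Let $G$ be a simple adjoint group of rank $\ell$ and Coxeter number $h$. Suppose that the isomonodromy system has an algebraic solution with Galois group $G$, and with nontrivial monodromy at each regular pole. Then:*

1. *one has $N\le\dim G$;*
2. *if some point of $\mathbf a$ is not a Weierstrass point, then $g<h$;*
3. *if the coefficients of the elements of some $M_a$ span a Cartan subalgebra, then $N\le 2\ell+1$, with equality only if $g=0$ and the pole $a$ is untwisted.*

**1.3.2. Corollary.** *For each simple adjoint group $G$, only finitely many topological skeleta with an irregular pole carry an algebraic solution, over their moduli, with Galois group $G$ and with no removable pole.*

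For $G=\mathrm{PGL}_2$ we get $|\mathbf a|\le N\le3$. In genus zero there are $N+|\mathbf a|-3\le 3$ independent variables, which is the bound of [DL].

The value $N=3$ is attained. Pull back the Airy equation along a general quadratic polynomial: the resulting pole has slope $3$, and its three coefficients vary freely. This is the rational solution of Painlevé II.

With no hypothesis on the Galois group, we still control its semisimple part.

**1.3.3. Theorem.** *Let $G$ be connected reductive, and consider any algebraic solution, with Galois group $H$ and $\mathfrak h=\operatorname{Lie}H$. Let $\mathfrak s$ be a minimal nonzero $H$-stable ideal of $\mathfrak h/\operatorname{rad}\mathfrak h$. Let $k_a$ be the highest slope at $a$ of the induced connection with fibre $\mathfrak s$, on a general member of the family. Then*
$$\sum_{a\in\mathbf a}\lceil k_a\rceil\le\dim\mathfrak s .$$

A pole is *quasigeneric* if the leading coefficient of its irregular type is regular. For such poles the bound on the slope does not depend on the group.

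**1.3.4. Corollary.** *Let $G$ be connected reductive, and suppose that some pole is quasigeneric of slope $k>2$. Then every algebraic solution has virtually solvable Galois group, unless $k=3$, $g=0$, and all simple factors of $\mathfrak h/\operatorname{rad}\mathfrak h$ are $\mathfrak{sl}_2$.*

### 1.4. Layout

In § 2 we give the definitions and state Thm. 2.3.2, from which everything follows; it also allows interior twists. In § 3 we construct $\lambda$, and in § 4 we prove the main rigidity statement. We count the times in §§ 5–6, and deduce the results above in § 7. App. A states the facts quoted from [Mo1], and App. B contains two deferred proofs.

### 1.5. Notations/conventions

Varieties are complex, and flat bundles are algebraic. A property holds at a *very general* point if it holds outside countably many proper closed subsets.

For a reductive Lie algebra $\mathfrak g$, we write $\mathfrak t$, $\Phi$ and $W$ for a Cartan subalgebra, the roots and the Weyl group. For $\psi\subseteq\Phi$, the subspace $\ker\psi\subseteq\mathfrak t$ is the common kernel of its elements. Remarks end with ♢.

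## 2. Setup and main definitions

### 2.1. Time spaces

Fix a local coordinate $z$ at $a$, and let $w^r=z$ and $\zeta=e^{2\pi\sqrt{-1}/r}$. An irregular type is an expression
$$Q=\sum_{i=1}^sA_iw^{-i},\qquad A_i\in\mathfrak t,\quad A_s\ne0,$$
such that some $\tau\in W$ satisfies $\tau(A_i)=\zeta^iA_i$ for all $i$. Its slope is $s/r$.

Let $\phi_i$ be the set of roots which vanish on $A_i,\dots,A_s$. By [DRY, §§ 4–5], the admissible deformations of $Q$ form a dense Zariski-open subset of
$$M=\bigoplus_{i=1}^sM_iw^{-i},\qquad M_i=\ker\phi_i\cap\ker(\tau-\zeta^i).$$
We set $M_i=0$ for $i>s$. Since the sets $\phi_i$ increase with $i$,
$$M_{i+r}\subseteq M_i\qquad(i\ge1).\tag{1}$$
In particular, $\dim M\ge\lceil s/r\rceil$.

### 2.2. Algebraic solutions

Fix $(C,\mathbf a)$ and put $\mathcal T=\prod_aM_a\times C^n$, so that $\dim\mathcal T=N$.

**2.2.1. Definition.** An *algebraic solution* consists of:

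1. an étale map $b\mapsto\big((Q_a(b))_a,(p_j(b))_j\big)$ from an irreducible variety $B$ to $\mathcal T$, such that the $Q_a(b)$ are admissible and all the poles are distinct;
2. a flat $G$-bundle on the complement $X\subset C\times B$ of the poles, whose restriction to the fibre over $b$ has irregular type $Q_a(b)$ at $a$, up to $W$, and regular singularities at the $p_j(b)$.

Its *Galois group* is the differential Galois group of a very general fibre.

The isomonodromy equations express the flatness of a connection on $X$. So this is the usual notion, as in [DL], except that we do not ask for algebraicity in the moduli of $(C,\mathbf a)$. A solution which is algebraic in all the times restricts to one as above, with the same Galois group, for very general $(C,\mathbf a)$.

### 2.3. Complete families

We now keep only what the proof needs. Let $\mathfrak g$ be semisimple of rank $\ell$. Fix finite sets $\emptyset\neq\mathbf a\subseteq D_0\subset C$. For each $a\in\mathbf a$, fix an integer $r=r_a$ and any nonzero finite-dimensional space $M_a=\bigoplus_iM_{a,i}w^{-i}$, with $M_{a,i}\subseteq\mathfrak t$, which satisfies (1).

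Let $B\to\prod_aM_a\times C^n$ be étale, with $B$ irreducible. Let $X\subset C\times B$ be the complement of $D_0\times B$ and of the graphs of the $p_j$, all assumed disjoint.

**2.3.1. Definition.** A *complete family* is a flat bundle $\mathcal G$ of Lie algebras on $X$, with fibre $\mathfrak g$, such that:

1. on the fibre over $b$, it has irregular type $Q_a(b)$ at each $a\in\mathbf a$, up to $\operatorname{Aut}(\Phi)$, and its other singularities are regular;
2. its monodromy around each $p_j$ is a nontrivial inner automorphism;
3. on a very general fibre it is irreducible as a flat vector bundle.

**2.3.2. Theorem.** *For every complete family:*

1. *one has $\dim B\le\dim\mathfrak g$;*
2. *if $\sum_iM_{a,i}=\mathfrak t$ for some $a$, then $\dim B\le2\ell+1$, with equality only if $g=0$ and $M_{a,i}=0$ for all $i$ not divisible by $r$.*

Until § 7 we fix a complete family. We freely replace $B$ by an irreducible variety étale over it.

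## 3. The cameral form

### 3.1. Construction

The flat bundle $\mathcal G$ is irreducible, so it has the harmonic metric of Thm. A.1. Let $\theta$ be twice its Higgs field. It acts by derivations, so we view it as a $1$-form with values in $\mathcal G$, whose components commute.

An *inner class* at $p\in X$ is an isomorphism $\mathfrak g\to\mathcal G_p$ modulo inner automorphisms. The inner classes form a finite étale cover of $X$. By Def. 2.3.1 (2), this cover is unramified along the graphs of the $p_j$.

**3.1.1. Proposition-Definition.** *There is a finite Galois cover $\widetilde X\to C\times B$, with $\widetilde X$ normal and irreducible, which dominates a component of the cover of inner classes. It carries a rational $\mathfrak t$-valued $1$-form $\lambda$, the* cameral form, *with the following properties.*

1. *Over $X$, the form $\lambda$ is a regular section of the pull-back of $\mathfrak t\otimes\Omega^1_X$. At a point above $p\in X$, some isomorphism $\iota\colon\mathfrak g\to\mathcal G_p$ in the corresponding inner class sends $\lambda$ to the semisimple part of $\theta_p$.*
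2. *Each deck transformation $\sigma$ satisfies $\sigma^*\lambda=\tau\lambda$ for some $\tau\in\operatorname{Aut}(\Phi)$. If $\sigma$ preserves inner classes, one can take $\tau\in W$. If moreover $\sigma^*\lambda=\lambda$, then $\sigma=1$.*
3. *The form $\lambda$ is closed.*
4. *After shrinking $B$, near each pole divisor $\{z=0\}$ one has*
$$\lambda=dQ+O(1)\,\frac{dz}{z}+O(1)\,db,$$
*where $Q$ is a representative of the irregular class along that divisor.*

*Proof postponed to § B.1.*

After changing $B$, we may assume the following. The fibres $\widetilde C_b$ of $\widetilde X\to B$ are smooth connected curves, and the branch locus is a disjoint union of graphs of maps $B\to C$. Above each $a\in\mathbf a$ there is a section $\tilde a$.

Conjugating $M_a$ by a fixed element of $\operatorname{Aut}(\Phi)$, we also arrange that the representative in (4) at $\tilde a$ is $Q_a(b)$.

### 3.2. The functions attached to the times

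Fix a nonconstant rational function $x$ on $C$, and let $\lambda_x$ be the coefficient of $dx$ in $\lambda$. For a vector field $v$ on $B$, viewed on $C\times B$, set
$$F_v=\lambda(v).$$
This is a $\mathfrak t$-valued rational function on $\widetilde X$. Since $\lambda$ is closed,
$$\partial_xF_v=v(\lambda_x).\tag{2}$$

By Prop.-Def. 3.1.1 (4), the poles of $F_v$ on $\widetilde C_b$ are as follows.

* At $\tilde a$, its polar part is $v(Q_a)$. The polar parts at the other points above $a$ are the translates of this one by deck transformations.
* Above $p_j$, it is bounded if $v(p_j)=0$, and in any case it is $O(1/z)$.
* There are no other poles.

Call $v$ *elementary* in two cases: it is the constant field $Aw^{-i}$ on some $M_a$, with $0\neq A\in M_{a,i}$ and $i\le r$; or it moves a single $p_j$ and nothing else. Then $F_v$ has poles above at most one point of $C$, and there it is $O(1/z)$.

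**3.2.1. Lemma-Definition.** *Let $\Phi(v)$ be the set of roots $\alpha$ such that $\alpha(F_v)$ is constant on the fibres $\widetilde C_b$, and let $\phi=\bigcap_v\Phi(v)$. Then:*

1. *each $\Phi(v)$ is a Levi subsystem, stable under the elements $\tau$ of Prop.-Def. 3.1.1 (2);*
2. *$\phi$ is the intersection of the $\Phi(v)$ over elementary $v$;*
3. *if $v=Aw^{-i}$, then $A\in\ker\Phi(v)$; in particular, $M_{a,i}\subseteq\ker\phi$ for all $a$ and $i$.*

*Proof.* The set $\Phi(v)$ consists of the roots which vanish on all values of $\partial_xF_v$. This gives (1).

A function on $\widetilde C_b$ is constant if and only if it has no poles. So, for $v=Aw^{-i}$, the set $\Phi(v)$ consists of the roots which kill $A$ and its translates. This gives (3).

It also shows that $\Phi(Aw^{-i})=\Phi(Aw^{-i'})$, where $1\le i'\le r$ and $i'\equiv i \pmod r$. By (1) of § 2.1, the field $Aw^{-i'}$ is elementary. Every vector field is a combination of monomial fields and pole motions, with coefficients depending only on $b$. This gives (2). ∎

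## First interlude

The elementary times give functions with poles of order at most one, however large the irregular types are. In § 4 we show that one cannot move in $B$ while fixing the zeros of suitable such functions and part of one irregular type. In §§ 5–6 we count these conditions.

## 4. Rigidity along curves of times

### 4.1. Separated curves

**4.1.1. Definition.** Let $\Gamma\to B$ be a nonconstant map from a smooth irreducible curve. Assume that $\mathcal G$ is irreducible on the fibre over some point of $\Gamma$. We call $\Gamma$ *separated* if there are vector fields $v_1,\dots,v_m$ on $B$, and a finite set $Z\subset C$ containing $D_0$, such that:

1. every $p_j$ which is moved by some $v_i$ is constant along $\Gamma$, with value in $Z$;
2. at every point of $\widetilde X$ above $(C\setminus Z)\times\Gamma$, each root $\alpha\notin\phi$ is nonzero on at least one $F_{v_i}$.

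By (1), the $F_{v_i}$ are finite at all the points considered in (2), including those above moving poles.

For every finite cover $\Gamma'\to\Gamma$, the connection $\mathcal G$ is irreducible over $\mathbb C(C\times\Gamma')$. Indeed, a subconnection extends to a flat subbundle wherever $\mathcal G$ is defined, and so restricts to an irreducible fibre. This is the only use we make of the first assumption. We may therefore replace $\Gamma$ by finite covers of its open subsets.

**4.1.2. Lemma.** *If $\Gamma$ is separated, then after such a replacement $\widetilde X\times_B\Gamma\simeq\widetilde C\times\Gamma$ over $C\times\Gamma$, for a fixed connected cover $\widetilde C\to C$.*

*Proof.* We claim that every branch point $c\colon B\to C$ is constant along $\Gamma$. Suppose not, and choose $b\in\Gamma$ with $c(b)\notin Z$. Let $\sigma\ne1$ belong to the inertia group of a point $y$ above $(c(b),b)$.

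The cover of inner classes ramifies only above $D_0$. Hence $\sigma$ preserves inner classes, and $\sigma^*\lambda=\tau\lambda$ with $\tau\in W$. This $\tau$ fixes all the vectors $F_{v_i}(y)$. By Steinberg's theorem [St] and Def. 4.1.1 (2), it is a product of reflections in roots of $\phi$. So $\tau\lambda-\lambda$ takes values in the span of the coroots of $\phi$.

Now let $\alpha\in\phi$. Each $\alpha(F_v)$ is constant on the fibres, and so is invariant under $\sigma$. By (2) of § 3.2, the function $\alpha(\lambda_x)$ is killed by all $v$, so it is algebraic over $\mathbb C(C)$. It is thus unramified along the graph of the nonconstant map $c$, and it is also invariant under $\sigma$.

Therefore $\alpha(\tau\lambda-\lambda)=0$ for all $\alpha\in\phi$. It follows that $\tau\lambda=\lambda$, whence $\sigma=1$. This contradiction proves the claim.

The cover is thus étale over $C^\circ\times\Gamma$, for a dense open subset $C^\circ\subset C$. It becomes a product once we kill the finite monodromy of $\pi_1(\Gamma)$. ∎

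From now on $\Gamma$ is separated, affine, and as in Lem. 4.1.2. Let $\overline\Gamma$ be its smooth compactification, and call the points of $\overline\Gamma\setminus\Gamma$ *punctures*.

### 4.2. Nondegeneration

**4.2.1. Definition.** A linear form $\gamma$ on $\mathfrak t$ *degenerates* if the rational function $\gamma(\lambda_x)$ vanishes identically on $\widetilde C\times\{\beta\}$ for some puncture $\beta$.

**4.2.2. Lemma.** *Let $A_i$ be a coefficient of some $Q_a$. If $\gamma(A_i)$ is a nonzero constant along $\Gamma$, then $\gamma$ does not degenerate.*

*Proof.* Consider the forms $\omega_b=\gamma(\lambda_x)\,dx$ on $\widetilde C$, for $b\in\Gamma$. Outside the fibres above $D_0$, they have only simple poles, lying above the $p_j(b)$. The residues there are locally constant in $b$, because $\lambda$ is closed.

The function $w^i$ is single-valued near $\tilde a$, because the term $A_iw^{-i}$ is. By Prop.-Def. 3.1.1 (4), the residue of $w^i\omega_b$ at $\tilde a$ is a nonzero constant $\kappa$.

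Suppose that $\gamma$ degenerates at $\beta$. Choose a small disc $U$ around $\tilde a$ with two properties: $\omega_b\to0$ uniformly on $\partial U$ as $b\to\beta$, and the only limit of poles in $\overline U$ is $\tilde a$. For $b$ near $\beta$,
$$\frac1{2\pi\sqrt{-1}}\oint_{\partial U}w^i\omega_b=\kappa+\sum_{q\in U\setminus\{\tilde a\}}w(q)^i\operatorname{Res}_q\omega_b .$$
The poles $q$ in the sum tend to $\tilde a$, and their residues are bounded. So the right-hand side tends to $\kappa\ne0$, while the left-hand side tends to $0$. ∎

### 4.3. A horizontal section

Let $P_1,\dots,P_\ell$ be basic invariant polynomials on $\mathfrak g$. Let $\nabla P_k\colon\mathfrak g\to\mathfrak g$ be their gradients for the Killing form.

**4.3.1. Lemma.** *Let $\xi,\mu\in\mathfrak t$ be such that every root vanishing on $\mu$ vanishes on $\xi$. Then there are holomorphic functions $c_k$, defined near $\mu$ in $\mathfrak t$, such that*
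$$\xi=\sum_kc_k(\mu')\,\nabla P_k(Y)$$
*for every $Y\in\mathfrak g$ whose semisimple part is an element $\mu'\in\mathfrak t$ near $\mu$.*

*Proof postponed to § B.2.*

**4.3.2. Proposition.** *Let $\Gamma$ be separated, and let $0\ne\xi\in\ker\phi$. Then some linear form $\gamma$ with $\gamma(\xi)\ne0$ degenerates.*

*Proof.* Suppose that no such form degenerates.

*Step 1: a section commuting with the Higgs field.* Consider a point of $\widetilde C\times\Gamma$ lying above $C\setminus Z$. Choose a constant linear combination $v$ of the $v_i$ such that no root outside $\phi$ vanishes on $F_v$ at this point. Since $\xi\in\ker\phi$, Lem. 4.3.1 applies to $\xi$ and this value of $F_v$.

Away from the poles, put $\Xi=\iota(\xi)$, with $\iota$ as in Prop.-Def. 3.1.1 (1). Near the given point we get
$$\Xi=\sum_kc_k(F_v)\,\nabla P_k\big(\theta(v)\big).\tag{3}$$
Hence $\Xi$ depends neither on $\iota$ nor on $v$. It is a nowhere-vanishing holomorphic section of the pulled-back Higgs bundle. It commutes with all components of $\theta$, since these commute with $\theta(v)$.

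Fix a general point $y\in\widetilde C$. We show that $\Xi$ is bounded on $\{y\}\times\Gamma$. We must examine the finitely many points where a moving pole passes through $y$, and the punctures.

*Step 2: moving poles.* By Def. 4.1.1 (1), the field $v$ is tangent to the graph of any pole which moves along $\Gamma$. So $\theta(v)$ is bounded near this graph, by Thm. A.1 (3). The tensors defining $\nabla P_k$ have constant norm, by Thm. A.1 (1). Thus (3) shows that $\Xi$ is bounded there.

*Step 3: punctures.* Let $\beta$ be a puncture, and let $\alpha,\alpha'$ range over $\Phi\cup\{0\}$. If $\alpha(\xi)\ne\alpha'(\xi)$, then $\alpha-\alpha'$ does not degenerate. As $y$ is general, there is $\delta>0$ such that, near $(y,\beta)$,
$$|\alpha(\lambda_x)-\alpha'(\lambda_x)|\ge\delta\qquad\text{whenever }\alpha(\xi)\ne\alpha'(\xi).\tag{4}$$

Write $\theta_x$ for the coefficient of $dx$ in $\theta$. The operator $\operatorname{ad}\Xi$ acts by $\alpha(\xi)$ on the generalized eigenspace of $\operatorname{ad}\theta_x$ with eigenvalue $\alpha(\lambda_x)$.

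Apply Thm. A.1 (3) to the pulled-back harmonic bundle, along the divisor $\widetilde C\times\{\beta\}$. We obtain a decomposition $\bigoplus E_{\mathfrak a}$ with bounded projections. On each summand, $\operatorname{ad}\theta_x$ is a scalar function plus a bounded operator $f$.

By (4), the spectrum of $f$ splits into parts at mutual distance at least $\delta$, indexed by the values $\alpha(\xi)$. The corresponding spectral projections are bounded, since they are contour integrals of the resolvent of $f$. On $E_{\mathfrak a}$, the operator $\operatorname{ad}\Xi$ is a combination of these projections with constant coefficients. So $\Xi$ is bounded near $(y,\beta)$.

*Step 4: horizontality.* By Lem. A.2, the restriction of $\Xi$ to $\{y\}\times\Gamma$ is a nonzero algebraic horizontal section.

All our algebraic data are defined over a countable algebraically closed field $k_0$. Choose $y$ above a point of $C$ which is transcendental over $k_0$. The connection on $\{y\}\times\Gamma$ is then a base change of the generic fibre of the projection to $C$.

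The dimension of the space of horizontal sections is unchanged by an extension of constants. So, over $K=\mathbb C(C\times\Gamma)$, the connection $\mathcal G$ has a nonzero element which is horizontal in the direction of $\Gamma$.

*Step 5: conclusion.* Let $\mathcal G_0$ be the $\mathbb C(C)$-vector space of all such elements. By flatness it is stable under $\nabla_{\partial_x}$, so $\mathcal G_0\otimes_{\mathbb C(C)}K$ is a nonzero subconnection of $\mathcal G$ over $K$. By irreducibility it is everything.

Thus the connections on the general fibres over $\Gamma$ are all isomorphic to $\mathcal G_0$ over $\mathbb C(C)$. They have the same exponential factors and the same nonremovable poles. By Def. 2.3.1 (1)–(2), all the $Q_a$ and all the $p_j$ are constant along $\Gamma$.

This is impossible, since $\Gamma\to B$ is nonconstant and $B$ is étale over the space of times. ∎

**4.3.3. Corollary.** *No coefficient of any $Q_a$ is a nonzero constant along a separated curve.*

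*Proof.* Such a coefficient $\xi$ lies in $\ker\phi$, by Lem.-Def. 3.2.1 (3). By Lem. 4.2.2, no form with $\gamma(\xi)\ne0$ degenerates. This contradicts Prop. 4.3.2. ∎

## Second interlude

It remains to construct separated curves. We use the following fact: if $B$ maps to a variety of smaller dimension, then the fibre through any point contains a curve through that point. We always take a very general point, so that $\mathcal G$ is irreducible above it.

## 5. Counting times: spanning case

We prove Thm. 2.3.2 (2). Fix $a$ with $\sum_iM_{a,i}=\mathfrak t$, and write $M_i=M_{a,i}$. By Lem.-Def. 3.2.1 (3), one has $\phi=\emptyset$.

### 5.1. A Jacobian

The irregular class of $\mathcal G$ is invariant under $w\mapsto\zeta^{-1}w$. Since $\operatorname{Aut}(\Phi)$ is finite, a single element of this group acts on each $M_i$ by $\zeta^i$. By (1) of § 2.1, it follows that
$$\mathfrak t=M_1\oplus\dots\oplus M_r$$
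is its eigenspace decomposition. The element is real, so $\dim M_i=\dim M_{r-i}$ for $0<i<r$. Put $\ell_0=\dim M_r$.

Choose elementary fields $v_j=U_jw^{-i_j}$, for $1\le j\le\ell$, such that the $U_j$ form a basis of $\mathfrak t$. Then $2\sum_ji_j/r=\ell+\ell_0$. Set
$$J=\det(F_{v_1},\dots,F_{v_\ell}).$$

Deck transformations multiply $J$ by $\pm1$, so $J^2$ is a rational function on each fibre $C$. At $\tilde a$ one has $F_{v_j}=U_jw^{-i_j}+O(1)$. Hence $J^2$ has a pole of order exactly $\ell+\ell_0$ at $a$, and it has no other pole.

Away from $a$ and from the zeros of $J^2$, the $F_{v_j}$ form a basis of $\mathfrak t$. So any curve through a very general point, along which these zeros are constant, is separated.

### 5.2. Multiple zeros

Suppose first that $J^2$ has no simple zero for general $b$. Then it has at most $\ell$ distinct zeros. Fixing them, together with one nonzero coefficient of $Q_a$, imposes at most $2\ell$ conditions. By Cor. 4.3.3, we get $\dim B\le2\ell$.

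### 5.3. A simple zero

Otherwise, let $\sigma$ generate the inertia group above a simple zero, and write $\sigma^*\lambda=\tau\lambda$. There $J$ vanishes to order $1/2$ in a local coordinate of $C$, so $\tau\neq1$.

Decompose the $F_{v_j}$ along the eigenspaces of $\tau$. A component with eigenvalue $e^{2\pi\sqrt{-1}\,t}$, where $0\le t<1$, vanishes to order at least $t$. Since $\tau$ is real, it follows that $J$ vanishes to order at least $\frac12\operatorname{codim}\mathfrak t^\tau$. So $\tau$ is a reflection.

Let $\xi$ span the $(-1)$-eigenspace of $\tau$, and let $\gamma_0$ be a linear form with kernel $\mathfrak t^\tau$. Choose $i$ with $\gamma_0(M_i)\ne0$, and let $A_i$ be the $i$-th coefficient of $Q_a$.

The zero divisor of $J^2$ lies in the linear system $|(\ell+\ell_0)a|$. Suppose that $\dim B>\dim|(\ell+\ell_0)a|+1$. Then there is a separated curve along which $\gamma_0(A_i)$ is a nonzero constant. By Lem. 4.2.2, the form $\gamma_0$ does not degenerate.

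By Prop. 4.3.2, some $\gamma$ with $\gamma(\xi)\ne0$ degenerates at a puncture. Then so does $\gamma\circ\tau$, at the same puncture, because $\gamma(\tau\lambda_x)=\sigma^*\gamma(\lambda_x)$. But $\gamma-\gamma\circ\tau$ is a nonzero multiple of $\gamma_0$, a contradiction. Therefore
$$\dim B\le\dim|(\ell+\ell_0)a|+1\le\ell+\ell_0+1\le2\ell+1 .$$
Equality forces $g=0$ and $\ell_0=\ell$. The latter means that $M_i=0$ unless $r$ divides $i$. This proves Thm. 2.3.2 (2). ∎

## 6. Counting times: general case

We prove Thm. 2.3.2 (1). The Jacobian is replaced by a sequence of partial discriminants, in which each root occurs at most once.

### 6.1. A Levi filtration

Choose $a$ and $i\le r$ with $M_{a,i}\ne0$, and put $d=\dim M_{a,i}$. Let $v_1,\dots,v_d$ be the elementary fields given by a basis of $M_{a,i}w^{-i}$. For a list $v_1,v_2,\dots$ extending this one, set
$$\Phi_0=\Phi,\qquad\Phi_j=\Phi_{j-1}\cap\Phi(v_j).$$
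By Lem.-Def. 3.2.1 (3), one has $\dim\ker\Phi_d\ge d$.

If $j\ge d$ and $\Phi_j\ne\phi$, then Lem.-Def. 3.2.1 (2) provides an elementary field $v_{j+1}$ with $\Phi_{j+1}\subsetneq\Phi_j$. These are Levi subsystems, so each such step increases $\dim\ker\Phi_j$. We thus reach $\Phi_m=\phi$ for some $m\le\ell$.

In particular, at most $\ell-d$ of the fields $v_1,\dots,v_m$ move a pole.

### 6.2. Partial discriminants

For $1\le j\le m$, put
$$\Delta_j=\prod_{\alpha\in\Phi_{j-1}\setminus\Phi_j}\alpha(F_{v_j}).$$
By Lem.-Def. 3.2.1 (1), this is invariant under deck transformations. So it is a rational function on each fibre $C$. It is nonzero on a general fibre, because each factor is nonconstant.

Since $v_j$ is elementary, $\Delta_j$ has at most one pole, of order at most $|\Phi_{j-1}\setminus\Phi_j|$. It therefore has at most that many zeros. Altogether, the $\Delta_j$ have at most $|\Phi|$ zeros. After changing $B$, these zeros are given by maps $B\to C$.

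### 6.3. Conclusion

Consider the map on $B$ which records:

* the zeros of the $\Delta_j$;
* the poles moved by $v_1,\dots,v_m$;
* the $i$-th coefficient of $Q_a$.

Its target has dimension at most
$$|\Phi|+(\ell-d)+d=\dim\mathfrak g .$$

If $\dim B>\dim\mathfrak g$, this map is constant along a curve $\Gamma$ through a very general point. Let $Z$ consist of $D_0$ and of the recorded zeros and poles.

Every root outside $\phi$ lies in some $\Phi_{j-1}\setminus\Phi_j$. Above $C\setminus Z$, all factors of $\Delta_j$ are finite and their product is nonzero, so this root is nonzero on $F_{v_j}$. Hence $\Gamma$ is separated.

But the $i$-th coefficient of $Q_a$ is a nonzero constant along $\Gamma$, contradicting Cor. 4.3.3. This proves Thm. 2.3.2 (1). ∎

## 7. From complete families to algebraic solutions

### 7.1. Full Galois group

*Proof of Thm. 1.3.1.* The adjoint bundle of the solution is a complete family, because $G$ acts irreducibly on $\mathfrak g$. So (1) and (3) follow from Thm. 2.3.2.

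For (2), take an elementary field $v=Aw^{-i}$ at a non-Weierstrass point $a\in\mathbf a$. Here all deck transformations act through $W$, so the $P_k(F_v)$ are rational functions on $C$. Their only possible pole is at $a$, and its order is at most $\deg P_k\le h$.

Since $F_v$ is unbounded, one of these functions is nonconstant. As $a$ is not a Weierstrass point, its pole has order at least $g+1$. Hence $g<h$. ∎

*Proof of Cor. 1.3.2.* Restrict the solution to a very general $(C,\mathbf a)$. By Thm. 1.3.1, the genus is less than $h$ and there are at most $\dim G$ poles. Moreover, each slope $s/r$ is at most $\dim G$, by § 2.1.

The minimal ramification $r$ divides the order of an element of $W$, so $r$ and $s$ are both bounded. For given $r$ and $s$ there are finitely many admissible-deformation classes [DRY, § 1.3]. ∎

### 7.2. Arbitrary Galois group

*Proof of Thm. 1.3.3.* Let $\widehat H$ be the Galois group of the flat connection on $X$, and let $L$ be its Picard–Vessiot field over $\mathbb C(X)$. The group $H$ is the subgroup fixing the $\partial_x$-constants of $L$. That field of constants is stable under $\widehat H$, so $H$ is normal in $\widehat H$.

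Thus $\widehat H$ permutes the finitely many minimal $H$-stable ideals of $\mathfrak h/\operatorname{rad}\mathfrak h$. The stabilizer of $\mathfrak s$ has finite index and contains $H$, so it corresponds to a finite extension of $\mathbb C(B)$.

After this base change, $\mathfrak s$ defines a flat bundle $\mathcal G$ of semisimple Lie algebras on $X$. It is irreducible on a very general fibre, by minimality of $\mathfrak s$.

Choose $\mathfrak t$ to contain the Lie algebra $\mathfrak t_H$ of a maximal torus of $H$. Since the connection on a very general fibre reduces to $H$, some $W$-conjugate of $Q_a(b)$ has its coefficients in $\mathfrak t_H$. The projection of this conjugate to $\mathfrak s$ is an irregular type of $\mathcal G$.

As $W$ is finite, one element of $W$ works for a Zariski-dense set of $b$, and hence for general $b$. After conjugating, we thus have $M_{a,i}\subseteq\mathfrak t_H$, and the irregular types of $\mathcal G$ fill an open subset of the projection $M'_a$ of $M_a$. This projection still satisfies (1) of § 2.1, so $\dim M'_a\ge\lceil k_a\rceil$.

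If all the $M'_a$ vanish, there is nothing to prove. Otherwise, fix all the $p_j$, and choose an affine section of $\prod M_a\to\prod M'_a$ through a very general point. Over this slice $\mathcal G$ is a complete family, with $n=0$ and with all remaining poles included in $D_0$. Thm. 2.3.2 (1) gives
$$\sum_a\lceil k_a\rceil\le\sum_a\dim M'_a\le\dim\mathfrak s .\qquad∎$$

### 7.3. Quasigeneric poles

*Proof of Cor. 1.3.4.* Suppose that $H$ is not virtually solvable. Let $\mathfrak s$ be as in Thm. 1.3.3, of rank $\ell'$, and keep the notation of § 7.2 at the quasigeneric pole.

Since $A_s$ is regular, one has $\tau^r=1$ and $M_i=\ker(\tau-\zeta^i)$ for all $i\le s$. As $s>2r$, the spaces $M_1,\dots,M_r$ span $\mathfrak t$, and $M_{i+r}=M_i$ for $i\le r$. Their projections therefore span a Cartan subalgebra of $\mathfrak s$.

The roots of $\mathfrak s$ are restrictions of roots of $G$, so they do not vanish on $A_s$. Hence $M'_s\ne0$, and $\dim M'_a\ge2\ell'+1$.

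Apply Thm. 2.3.2 (2) to the complete family of § 7.2. Equality must hold, so $g=0$ and $M'_i=0$ unless $r$ divides $i$. Then $k$ is an integer, and
$$k\ell'=\dim M'_a=2\ell'+1 .$$
Thus $\ell'=1$ and $k=3$. This holds for every choice of $\mathfrak s$. ∎

**7.3.1. Remark.** Suppose that $C=\mathbb P^1$ and that the only pole is quasigeneric, of non-integer slope greater than $2$. Then there is no algebraic solution at all. Indeed, Galois groups on the affine line are connected, so $H$ would lie in a Borel subgroup and the irregular type would be untwisted. This covers the first Painlevé hierarchy and its analogues for every $G$. ♢

## 8. Outlook

**8.1.** We have shown that the bound $N\le\dim G$ is sharp only in rank one. It is natural to ask whether $N\le2\operatorname{rk}G+1$ holds without the spanning condition.

**8.2.** The argument needs an irregular pole, which supplies the vector $\xi$. It says nothing about tame curves.

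**8.3.** Cor. 1.3.2 bounds the skeleta, not the number of solutions on each. Classifying the solutions on the finitely many remaining skeleta is a separate problem.

## Appendix A. Some background on wild harmonic bundles

A Hermitian metric on a flat bundle decomposes the connection as $\nabla=\bar\partial_E+\partial_E+\theta+\theta^\dagger$. The metric is *pluriharmonic* if $(E,\bar\partial_E,\theta)$ is a Higgs bundle; in that case $\partial_E\theta=0$. In this appendix $\theta$ has this usual normalization.

We use the following results on $\sqrt{-1}\,\mathbb R$-wild harmonic bundles. See [Mo1, § 1.2 and Chaps. 7, 16], and [Mo2, § 3.3] for a recent account.

**A.1. Theorem (Mochizuki).** *Every semisimple flat bundle on a smooth quasi-projective variety has a pluriharmonic metric, unique up to flat automorphisms, with the following properties.*

1. *These metrics are compatible with pull-backs, duals and tensor products. Morphisms of flat bundles commute with $\theta$ and are parallel for $\bar\partial_E+\partial_E$.*
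2. *The characteristic polynomial of $\theta$ is algebraic.*
3. *Let $\{z_1=0\}$ be a boundary divisor of a smooth compactification. Near a general point of it, after a ramified cover, there is a decomposition of Higgs bundles $E=\bigoplus_{\mathfrak a}E_{\mathfrak a}$ with bounded projections. The polar parts $2\mathfrak a$, with multiplicities $\operatorname{rk}E_{\mathfrak a}$, are the exponential factors of the connection. On $E_{\mathfrak a}$ one has*
$$\theta=d\mathfrak a+f_1\frac{dz_1}{z_1}+\sum_{j\ge2}f_j\,dz_j,$$
*where all the endomorphisms $f_j$ are bounded.*
4. *On a curve, a horizontal section of bounded norm is algebraic.*

**A.2. Lemma.** *On a smooth algebraic curve, let $\Xi$ be a bounded holomorphic section of such a Higgs bundle, with $\theta\,\Xi=0$. Then $\Xi$ is an algebraic horizontal section.*

*Proof.* Write $\theta=\varphi\,dt$ in a local coordinate. Hitchin's equation gives
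$$\partial_t\partial_{\bar t}|\Xi|^2=|\partial_{E,t}\Xi|^2+|\varphi^\dagger\Xi|^2-|\varphi\,\Xi|^2,$$
and the last term vanishes. So $|\Xi|^2$ is a bounded subharmonic function on a compact curve minus finitely many points, and it is constant.

Hence $\partial_E\Xi=\theta^\dagger\Xi=0$, which gives $\nabla\Xi=0$. Conclude by Thm. A.1 (4). ∎

## Appendix B. Deferred proofs

### B.1. Proof of Prop.-Def. 3.1.1

The bracket of $\mathcal G$ is a morphism of flat bundles. By Thm. A.1 (1), the Higgs field therefore acts by derivations.

Let $X'$ be the cover of inner classes. On $X'$, each representation $\rho$ of the adjoint group defines a semisimple flat bundle, whose Higgs field is induced by $\rho$. Invariant polynomials $P$ on $\mathfrak g$ are spanned by the functions $\operatorname{tr}\rho(\cdot)^e$. So every $P(\theta)$ is algebraic, by Thm. A.1 (2).

We use the following observation twice. Let $V$ be a finite-dimensional vector space. If two elements of $\mathfrak t\otimes V$ become $W$-conjugate after applying each linear form on $V$, then they are $W$-conjugate. Indeed, $V^*$ is not a finite union of proper subspaces.

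Define an algebraic subset of $\mathfrak t\otimes T^*X'$ by
$$\Lambda=\{\lambda:\ P(\lambda(u))=P(\theta(u))\text{ for all invariants }P\text{ and tangent vectors }u\}.$$
It is finite over $X'$. The semisimple parts of the commuting components of $\theta$ lie in a common Cartan subalgebra. By the observation, each fibre of $\Lambda\to X'$ is thus the $W$-orbit of the semisimple part of $\theta$.

The group $\operatorname{Aut}(\Phi)$ acts on $\Lambda$, transitively on the fibres over $X$. Let $\widetilde X$ be the normalization of $C\times B$ in the function field of a dominant component of $\Lambda$, and let $\lambda$ be the tautological form. This gives (1) and (2).

For (3), work near a general point. Let $\Pi$ be the projection onto the generalized eigenbundle of $\operatorname{ad}\theta$ with eigenvalue $\alpha(\lambda)$, for a root $\alpha$. Then
$$(\operatorname{rk}\Pi)\,d\alpha(\lambda)=\operatorname{tr}(\partial_E\Pi\wedge\operatorname{ad}\theta)+\operatorname{tr}(\Pi\,\partial_E\operatorname{ad}\theta).$$
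The first term vanishes because $\partial_E\Pi$ is block off-diagonal, while $\operatorname{ad}\theta$ is block diagonal. The second vanishes because $\partial_E\theta=0$. The roots span $\mathfrak t^*$, so $d\lambda=0$.

For (4), shrink $B$ so that Thm. A.1 (3) applies at every point of the pole divisors. Applying it to the roots gives the stated expansion, for some $\mathfrak t$-valued polar part $Q$.

Applying it to every $\rho$ shows that $Q$ and the irregular type of $\mathcal G$ have the same weights in every representation. By the observation, they are conjugate. ∎

### B.2. Proof of Lem. 4.3.1

The stabilizer of $\mu$ in $W$ is generated by the reflections in the roots vanishing on $\mu$, so it fixes $\xi$. Near $\mu$, the linear form $(\xi,\cdot)$ on $\mathfrak t$ therefore equals $\psi(P_1,\dots,P_\ell)$ for some holomorphic function $\psi$.

Let $\mathfrak l$ be the centralizer of $\xi$. For $\mu'$ near $\mu$, the centralizer of $\mu'$ lies in $\mathfrak l$. So, if $Y$ has semisimple part $\mu'$, then $Y\in\mathfrak l$.

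On $\mathfrak l$, both $(\xi,\cdot)$ and the $P_k$ are invariant under the adjoint group of $\mathfrak l$. Hence $(\xi,\cdot)$ and $\Psi=\psi(P_1,\dots,P_\ell)$ agree on a neighbourhood of $Y$ in $\mathfrak l$.

The gradient of the invariant function $\Psi$ at $Y$ commutes with $Y$, and hence with $\mu'$, so it lies in $\mathfrak l$. It thus equals the gradient of $\Psi|_{\mathfrak l}$, which is $\xi$. The lemma follows, with $c_k=(\partial_k\psi)(P_1,\dots,P_\ell)$. ∎
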